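\documentclass[a4paper,leqno]{amsart}
\usepackage[margin=30truemm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\J}{\mathcal J}
\newcommand{\N}{\mathcal N}
\newcommand{\U}{\mathcal U}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fn}{\mathfrak n}
\newcommand{\tG}{\widetilde\Gamma}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ob}{Ob}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\Ann}{Ann}

\title[Edge slides and fractional Brauer graph algebras]
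{Edge slides with applications to derived equivalences of fractional Brauer graph algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Xing lifted Brauer graph $A_\infty$-categories through cyclic coverings. He deduced that admissible fractional Brauer graph algebras with equivalent geometric data are derived equivalent, and that four combinatorial invariants are complete in reduced genus zero and, for non-bipartite graphs, in reduced genus at least two. We give elementary proofs of these results. The equivalences come from the cone of a single arrow, and the geometric data are classified by Euclid's algorithm in a cyclic group. The same argument proves completeness for bipartite graphs of reduced genus at least two when the Nakayama order is odd.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Opper and Zvonareva \cite{OZ} classified Brauer graph algebras up to derived equivalence. They placed these algebras in a family of $A_\infty$-categories attached to arc systems on surfaces, and then applied the classification of line fields in \cite{LP}. Admissible fractional Brauer graph algebras (abbr.\ AFBGAs) are self-injective cyclic coverings of Brauer graph algebras \cite{LL,Xa}. Xing \cite{Xb} extended the method to AFBGAs in three theorems, each of which is used for the next. We prove all three. The first is formal.

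\begin{thm}[{\cite[Theorem 1.1]{Xb}}; see Section \ref{sec:lift}]\label{thm:A}
Let $G$ be a group and $\A$ a small strictly unital $A_\infty$-category. Suppose that its morphism spaces are direct sums $\bigoplus_{g\in G}\Hom^g_\A(X,Y)$ of graded subspaces, that the units have trivial weight, and that $\mu^n(a_n,\dots,a_1)$ has weight $g_1\cdots g_n$ whenever each $a_i$ has weight $g_i$. Then
\[
\Ob\widetilde\A=\Ob\A\times G,\qquad
\Hom_{\widetilde\A}((X,h),(Y,l))=\Hom^{h^{-1}l}_\A(X,Y)
\]
carry a unique strictly unital $A_\infty$-structure for which the projection to $\A$ is a strict unital functor. Its operations are restrictions of those of $\A$.
\end{thm}

The second concerns the lifted category $\F_\fD(\U)$ of a graded admissible arc system $\U$ on a geometric datum $\fD$. The definitions are recalled in Section \ref{sec:models}.

\begin{thm}[{\cite[Theorem 1.2]{Xb}}; see Section \ref{sec:slides}]\label{thm:B}
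Let $\U_i$ be a graded admissible arc system on $\fD_i=(\Sigma_i,\cP_i,\eta_i,m_i,r,\chi_i)$, $i=1,2$. If an orientation-preserving diffeomorphism $\varphi:(\Sigma_1,\cP_1)\to(\Sigma_2,\cP_2)$ satisfies
\[
\varphi^*\eta_2\simeq\eta_1,\qquad m_2\circ\varphi=m_1,\qquad \chi_2\circ\varphi_*=\chi_1,
\]
then $\F_{\fD_1}(\U_1)$ and $\F_{\fD_2}(\U_2)$ are Morita equivalent. If both lie in degree zero, their algebras are derived equivalent. In particular, this applies to AFBGAs with equivalent canonical data.
\end{thm}

The third is the classification. An AFBGA has a Nakayama order $r$ and a reduced Brauer graph $(\Gamma,m)$. Each face $F$ of $\Gamma$ has a perimeter $\ell(F)$ and a weight $\wt(F)\in\ZZ/r$.

\begin{thm}[cf.\ {\cite[Proposition 1.3 and Theorem 1.5]{Xb}}; see Section \ref{sec:inv}]\label{thm:C}
Let $\Lambda_1,\Lambda_2$ be connected AFBGAs, neither of whose reduced graphs is a single loop of multiplicity one. If they are derived equivalent, then they have the same
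\begin{enumerate}
\item order $r$ and numbers of vertices, edges and faces of the reduced graph;
\item multiset of fractional multiplicities $m(v)/r$;
\item multiset of pairs $(\ell(F),\wt(F))$;
\item property of being bipartite or not.
\end{enumerate}
The converse holds if the reduced genus is zero, or if it is at least two and either the graphs are non-bipartite or $r$ is odd.
\end{thm}

For $r>1$, the bipartite case in genus at least two is not covered in \cite{Xb}. The conjecture made there, that the converse always holds, is not settled here.

The proofs differ from those of \cite{Xb} in three ways.
\begin{itemize}
\item Instead of adding and deleting arcs, we slide one end of an edge along a neighbouring edge. This never creates a disc, so only graded associative algebras occur, and the equivalence is given by one cone. We do not use the independence of the arc system proved in \cite{OZ}. The operations of \cite{OZ} appear only because Theorem \ref{thm:B} refers to them for arc systems with disc faces. No statement about AFBGAs depends on them.
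\item Modulo boundary terms, the line field and the character merge into one function with values in a cyclic group. Euclid's algorithm puts this function in normal form. This replaces the quadratic forms modulo four, the symplectic orbit computation and the Torelli correction that \cite{Xb} takes from \cite{LP}.
\item The invariants are read off from the AFBGA itself. We need neither the derived equivalence of reduced forms \cite[Theorem 4.1]{Xa} nor a separate treatment of finite representation type.
\end{itemize}

Several ideas come from earlier work. Passing through graded algebras, and rescaling arrows to correct signs, are ideas of \cite{OZ}. Slides are one-ended graded versions of the moves of Kauer \cite{Ka} and Soto \cite{So}, and are known in topology as chord slides \cite{Be}. Lemma \ref{lem:connect} uses surgery in the manner of \cite{Ha}, and Lemma \ref{lem:reduce} is a module version of the polygon relation of \cite{HKK}. Lemma \ref{lem:normal} adapts the normal form for higher spin structures in \cite{GG}; a cyclic quotient modulo four already appears in \cite{Xb}. Our use of the Cartan form, the centre and parity follows the method of Antipov and Zvonareva for $r=1$ \cite{AZ,Zv}. The recovery of the face weights from the stable category is Xing's argument \cite{Xb}.

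\medskip\noindent\textbf{Organization of the paper.}
Section \ref{sec:lift} treats lifts, and Section \ref{sec:models} describes the algebras and their geometric models. Theorem \ref{thm:B} is proved in Section \ref{sec:slides}, and Theorem \ref{thm:C} in Section \ref{sec:inv}.

\medskip\noindent\textbf{Conventions and notation.}
The field $\Bbbk$ is algebraically closed from Section \ref{sec:models} on. Ribbon graphs are connected, paths compose from right to left, and $D=\Hom_\Bbbk(-,\Bbbk)$. Modules are right modules, except in Section \ref{sec:inv}.

\section{Coverings and lifting \texorpdfstring{$A_\infty$}{A-infinity}-structures}\label{sec:lift}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Pull $\A$ back along $\Ob\A\times G\to\Ob\A$, so that the morphisms $(X,h)\to(Y,l)$ are all of $\Hom_\A(X,Y)$. The subspaces $\Hom_\A^{h^{-1}l}(X,Y)$ contain the units. They are closed under the operations because $(h_0^{-1}h_1)\cdots(h_{n-1}^{-1}h_n)=h_0^{-1}h_n$. So they form a subcategory. Uniqueness holds because the projection is injective on morphism spaces.
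\end{proof}

A strict functor that preserves weights restricts to the lifts. If it is a quasi-isomorphism, so is its lift, since the weight summands are subcomplexes.

We use the following standard facts \cite{K94,K01,LH}. Quasi-equivalences are Morita equivalences, and Morita equivalences induce equivalences of derived and of perfect categories. A full inclusion $\A'\subset\A$ is a Morita equivalence if $\A'$ generates $\A$ under shifts, cones and summands. Equivalently, every $\A$-module that is acyclic on the objects of $\A'$ is acyclic. It suffices to test this on minimal modules, that is, modules with $\mu^1=0$.

\section{Fractional Brauer graph algebras and their geometric models}\label{sec:models}

\subsection{Ribbon graphs and their algebras}

A ribbon graph has half-edges $h$, edges $e(h)=\{h,\iota h\}$, and a clockwise successor permutation $\rho$. Its faces are the cycles of $\rho\iota$, and their lengths are the perimeters. Its quiver has the edges as vertices and an arrow $a_h:e(h)\to e(\rho h)$ for each $h$. We say that $p_{h,t}=a_{\rho^{t-1}h}\cdots a_h$ \emph{starts at} $h$ and \emph{ends at} $\rho^th$.

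Let $d$ be a positive integer function on vertices, viewed also as a function on half-edges, such that $\nu(h)=\rho^{d(h)}h$ commutes with $\iota$. Call $p_{h,t}$ \emph{proper} if $0<t<d(h)$ and \emph{maximal} if $t=d(h)$. Given integer \emph{heights} $\delta(h)$, impose the relations
\begin{equation}\label{eq:rel}
a_ka_h=0\quad(k\ne\rho h),\qquad
\sigma_{e(h)}:=(-1)^{\delta(h)}p_{h,d(h)}=(-1)^{\delta(\iota h)}p_{\iota h,d(\iota h)}.
\end{equation}
The resulting algebra has a basis consisting of the idempotents $1_e$, the socle elements $\sigma_e$ and the proper paths. We need two cases.

If $d=m\cdot\val$ for a positive integer function $m$, we obtain a modified Brauer graph algebra $B(\Gamma)$. It is graded by $|a_h|=\delta(\rho h)-\delta(h)$. A path $p=p_{h,t}$ with $1\le t\le d(h)$ has a complement $p^*$, defined by $p^*p=p_{h,d(h)}$.

If $\delta=0$ and no $\nu$-orbit contains both $h$ and $\iota h$, we obtain an \emph{AFBGA} $\Lambda$, whose graph we denote by $\tG$. Let $r$ be the order of $\nu$. Since $\nu$ commutes with the transitive group $\langle\rho,\iota\rangle$, the group $\langle\nu\rangle$ acts freely on half-edges, and hence on edges. The \emph{reduced graph} is $\Gamma=\tG/\langle\nu\rangle$. It has the same vertices as $\tG$, and one is bipartite exactly when the other is. As $\rho^d$ is trivial on $\Gamma$, the multiplicities $m=d/\val_\Gamma$ are integers. The weight of a face $F$ of $\Gamma$ is defined by $(\rho\iota)^{\ell(F)}h=\nu^{\wt(F)}h$ for $h$ above $F$.

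\subsection{Geometric data and lifted categories}

A \emph{geometric datum} $\fD=(\Sigma,\cP,\eta,m,r,\chi)$ consists of:
\begin{itemize}
\item a compact connected oriented surface $\Sigma$ with nonempty boundary, and a finite nonempty set $\cP$ of interior punctures with multiplicities $m(v)\ge1$;
\item a line field $\eta$ on $\Sigma\setminus\cP$ of ribbon type, of which we use only that it is tangent to concentric circles near each puncture;
\item a homomorphism $\chi:H_1(\Sigma\setminus\cP)\to\ZZ/r$ taking the value $m(v)^{-1}$ on the clockwise circle around $v$.
\end{itemize}

An \emph{arc system} $\U$ is a ribbon graph embedded in $\Sigma$ with vertex set $\cP$, whose edges are essential and pairwise non-homotopic. It is \emph{admissible} if each face is a disc or an annulus containing one boundary circle, and every puncture lies on an annular face. It is \emph{filling} if, in addition, no face is a disc.

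A grading of an arc is a continuous choice of paths from $\eta$ to its tangent line. Near an end $h$ the arc is transverse to $\eta$. There the grading is the shortest clockwise path followed by some number $-\delta(h)$ of clockwise turns, and this defines the heights. The intersection degree of $a_h$ is $\delta(\rho h)-\delta(h)$, and the winding number of $e(h)$ has the parity of $\delta(h)+\delta(\iota h)$. Thus $B(\U)$ is the graded modified Brauer graph algebra used in \cite{OZ,Xb}. Shifting an arc adds a constant to its two heights, which amounts to shifting a projective module.

Draw the quiver of $\U$ in $\Sigma\setminus\cP$. Choosing a lift of each arc to the covering defined by $\chi$ gives the arrows weights in $\ZZ/r$, whose sum along any closed walk is its $\chi$-value. Other choices only relabel the objects of the lift. Every maximal path has weight $1$.

A \emph{disc sequence} $(a_n,\dots,a_1)$, $n\ge3$, lists the corner paths of an immersed polygon with sides in $\U$ and no punctures inside. It satisfies
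\begin{equation}\label{eq:disc}
\textstyle\sum|a_i|=n-2,\qquad \sum\wt(a_i)=0,
\end{equation}
by \cite[Lemma 3.19]{OZ} and because the boundary of the polygon is null-homotopic. The category $\B(\U)$ of \cite[Definition 4.4 and Proposition 4.6]{OZ} is $B(\U)$ with $\mu^1=0$ and $\mu^2(b,a)=(-1)^{|a|}ba$. Its only nonzero higher operations on paths are
\begin{gather}
\mu^n(ba_n,\dots,a_1)=b,\qquad \mu^n(a_n,\dots,a_1b)=\pm b,\label{eq:op1}\\
\mu^n(a_n,\dots,a_{j+1},a_j(ba_j)^*,ba_j,a_{j-1},\dots,a_2)=\pm a_1^*,\label{eq:op2}
\end{gather}
for disc sequences and paths $b$ whose displayed product with $a_n$, $a_1$ or $a_j$ is nonzero. These operations preserve weights, by \eqref{eq:disc} and $\wt(p^*)=1-\wt(p)$. By definition, $\F_\fD(\U)$ is the lift of $\B(\U)$.

An immersed polygon with sides in $\U$ covers every face that its interior meets, and its interior misses $\partial\Sigma$. So a filling system $\Gamma$ has no disc sequences, and $\F_\fD(\Gamma)$ is just the lift of the graded algebra $B(\Gamma)$.

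The \emph{canonical datum} of an AFBGA $\Lambda$ lives on the ribbon surface $\Sigma$ of its reduced graph $\Gamma$. The line field is transverse to the edges \cite[Example 3.7]{OZ}, and $\Gamma$ is graded so that $\delta=0$. Choose an edge of $\tG$ above each edge of $\Gamma$. Give an arrow the weight $t$ if its lift starting at the chosen edge ends at $\nu^t$ of the chosen edge. The quiver is a deformation retract of $\Sigma\setminus\cP$, so these weights define $\chi$. Comparing quivers and relations shows that $\Lambda$ is the algebra of $\F_\fD(\Gamma)$.

\section{Edge slides and derived equivalences}\label{sec:slides}

\subsection{The cone of an arrow}

Fix $\fD$ and a filling system $\Gamma$. Let $h$ and $k=\rho h$ lie on distinct edges $e$ and $f$. Move the end $h$ of $e$ along $f$ to a position $h'$ immediately after $\iota k$. This replaces $e$ by an edge $e'=\{h',\iota h\}$ and gives a filling system $\Gamma'$. This move and its inverse are called \emph{slides}.

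\begin{lem}\label{lem:slide}
The categories $\F_\fD(\Gamma)$ and $\F_\fD(\Gamma')$ are Morita equivalent.
\end{lem}

\begin{proof}
We are free to shift arcs and to change their lifts. So assume that $a=a_h$ has degree $1$ and weight $0$, and that the corner from $\iota k$ to $h'$ has degree and weight $0$. By \eqref{eq:disc}, the third corner of the triangle $e,f,e'$ also has degree and weight $0$. Thus $\delta(h')=\delta(\iota k)$, and all other heights are unchanged.

Put $P_g=1_gB(\Gamma)$. Let $\E$ be the dg endomorphism algebra of the sum of the $P_g$, $g\ne e$, and the cone $P_e\oplus P_f$ with differential $a$. As a graded algebra, $\E$ is $B(\Gamma)$ with a second copy $f'$ of $f$ and an isomorphism $u:f\to f'$. Name the copies of $k$ and $\iota k$ on $f'$ by $k'$ and $h'$. From now on $a$ goes from $h$ to $k'$, and $a^*$ from $k'$ to $h$. The differential is
\[
\partial x=ax-(-1)^{|x|}xa .
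\]
Call a half-edge \emph{good} if it is neither $h$ nor $k'$. The good half-edges are exactly those of $\Gamma'$. Let $\cS\subset\E$ be the span of
\begin{itemize}
\item the idempotents $1_g$ for the edges $g$ of $\Gamma'$, where $1_{e'}=1_e+1_{f'}$;
\item the elements $u$ and $a^*$, and all socle elements;
\item the proper paths that start at a good half-edge.
\end{itemize}
Let $\J$ be the span of the proper paths in $\cS$ that end at $h$, including $a^*$.

\smallskip\noindent\emph{(a) $\cS$ is a dg subalgebra with an acyclic dg ideal $\J\oplus\partial\J$.}
Postcomposition does not change the start of a path. Precomposition with $u$ moves the start to $f$, whose half-edges are good. No proper path in $\cS$ starts at $h$, so every listed element other than $1_{e'}$ annihilates $\J$ from the left. Hence $\cS$ is a subalgebra and $\J$ is an ideal of it.

The differential vanishes on all listed elements outside $\J$. On the paths $x\ne a^*$ in $\J$ it is $x\mapsto ax$. Since $\delta(k)=\delta(h)+1$,
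\[
\partial a^*=aa^*+a^*a=\pm(\sigma_{f'}-\sigma_e).
\]
Thus $\partial$ maps $\J$ bijectively onto the span of $\sigma_{f'}-\sigma_e$, $u\sigma_f$ and the proper paths from good half-edges to $k'$. The Leibniz rule shows that $\J\oplus\partial\J$ is an ideal.

\smallskip\noindent\emph{(b) The quotient is $B(\Gamma')$.}
The quotient has zero differential. It has a basis consisting of $u$, $\sigma_fu^{-1}$, the proper paths between good half-edges, and $1_g,\sigma_g$ for the edges $g$ of $\Gamma'$. Here $\sigma_{e'}$ is the common class of $\sigma_e$ and $\sigma_{f'}$.

Send a path around a vertex of $\Gamma'$ to the path in $\E$ with the same start, end and number of turns. The arrow from $\iota k$ to $h'$ goes to $u$, and its complement goes to $\pm\sigma_fu^{-1}$. The other proper paths go bijectively to the proper paths between good half-edges. The socle relations in \eqref{eq:rel} hold because the heights agree. Products of non-successive arrows already vanish in $\E$, except for the arrow ending at $k$ followed by $u$. That product lies in $\partial\J$. So we obtain an isomorphism, and it preserves degrees and weights.

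\smallskip\noindent\emph{(c) $\E/\cS$ is acyclic.}
This complex is $U\oplus W$, where $W$ has as basis the proper paths starting at $h$, and $U$ has as basis $1_{f'}$, $u^{-1}$ and the proper paths other than $a^*$ starting at $k'$. The subspace $W$ is a subcomplex. The component $U\to W$ of $\partial$ is $x\mapsto\pm xa$, which matches the two bases. So $\E/\cS$ is the cone of an isomorphism.

\smallskip
We have found weight-preserving quasi-isomorphisms $B(\Gamma')\leftarrow\cS\to\E$, and these lift. The lift of $\E$ is the dg category formed by the lifts of the $P_g$, $g\ne e$, and the cones of the lifts of $a$. As $f\ne e$, these modules generate the perfect category of $\F_\fD(\Gamma)$.
\end{proof}

\subsection{Geometric models and derived equivalences}

\begin{lem}\label{lem:connect}
Any two filling systems $\Gamma,\Delta$ on $(\Sigma,\cP)$ are related by slides and isotopies.
\end{lem}

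\begin{proof}
An arc $\gamma$ inside a face of $\Gamma$ cuts a polygon off that annulus. Suppose that an edge $e$ occurs exactly once among its sides. Sliding the two ends of $e$ along the other sides turns $e$ into $\gamma$, so we may \emph{exchange} $e$ for $\gamma$.

Put $\Gamma$ and $\Delta$ in general position, and suppose that they cross. Let $\alpha$ be a segment of an edge of $\Delta$ running from a puncture to its first crossing, with an edge $e$ of $\Gamma$. It cuts off a disc bounded by $\alpha$, one part of $e$, and some complete sides. If $e$ is among these complete sides, continue $\alpha$ along that part of $e$. Otherwise continue it along the other part. Push the resulting arc $\gamma$ slightly off $\alpha$ and $e$. It cuts off a polygon in which $e$ occurs exactly once, and it crosses $\Delta$ fewer times than $e$ does. Exchanging repeatedly, we remove all crossings.

Now let $\gamma$ be an edge of $\Delta$ that is not in $\Gamma$. In $H_1(\Sigma,\cP)$ it equals the signed sum of the sides of its polygon, and a side occurring twice cancels. The edges of $\Delta$ form a basis of this group, so some side $e\notin\Delta$ occurs exactly once. Exchange $e$ for $\gamma$. This increases the number of common edges and creates no crossing, so we eventually reach $\Delta$.
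\end{proof}

The next lemma is needed only for arc systems with disc faces.

\begin{lem}\label{lem:reduce}
Every graded admissible system $\U$ contains a filling system $\Gamma$ such that $\F_\fD(\Gamma)$ and $\F_\fD(\U)$ are Morita equivalent.
\end{lem}

\begin{proof}
While a disc face remains, delete an arc separating a disc from an annulus. Suppose that the deleted arcs $\gamma_1,\dots,\gamma_q$ absorb the discs $D_1,\dots,D_q$, leaving $\Gamma$. Then $\gamma_i$ occurs once on $D_i$, and the other sides of $D_i$ lie in $\Gamma\cup\{\gamma_{i+1},\dots,\gamma_q\}$. Each operation \eqref{eq:op1} or \eqref{eq:op2} involves all sides of its polygon. So the full subcategory on the lifts of $\Gamma$ is $\F_\fD(\Gamma)$.

Let $c_1,\dots,c_n$ be the corners of $D_i$, beginning and ending at $\gamma_i$. They are distinct arrows. They are proper, because each of their vertices also lies on an annular face. By \eqref{eq:op1}, $\mu^n(c_n,\dots,c_1)=1$. Every shorter consecutive subsequence gives zero. Indeed, $c_{j+1}c_j=0$; an instance of \eqref{eq:op2} whose inputs are arrows has a maximal input; and an instance of \eqref{eq:op1} would make the boundary walk of $D_i$ close up early.

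Let $M$ be a minimal module vanishing on the lifts of $\Gamma$ and of $\gamma_{i+1},\dots,\gamma_q$. By \eqref{eq:disc}, the corners lift to a closed sequence at any lift $X$ of $\gamma_i$. For $x\in M(X)$, the module identity on $(x,c_n,\dots,c_1)$ reduces to $\mu^2_M(x,1_X)=0$, so $x=0$. By descending induction on $i$, a minimal module vanishing on the lifts of $\Gamma$ is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Transporting along $\varphi$, we may assume that the data differ only by a homotopy of line fields. By Lemmas \ref{lem:slide}--\ref{lem:reduce}, we may use the same filling system for both, with gradings carried along the homotopy. The degrees of the arrows do not change, so the heights at each vertex $v$ change by a constant $c_v$. Multiply one arrow at each $v$ by an $m(v)$-th root of $(-1)^{c_v}$. This identifies the relations \eqref{eq:rel} and preserves weights, proving the first assertion.

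In degree zero we obtain an equivalence of the perfect categories of two finite-dimensional algebras. They are therefore derived equivalent by Rickard's theorem \cite{R1}.
\end{proof}

\section{Combinatorial invariants and derived equivalence}\label{sec:inv}

Let $\Lambda$ be an AFBGA as in Theorem \ref{thm:C}. Write $V$ and $E$ for the vertex and edge sets of its reduced graph $\Gamma$. In this section modules are left modules.

\subsection{Derived invariants}

The linear form $\theta$ that sums the coefficients of the $\sigma_e$ is a Frobenius form, and $\theta(yx)=\theta(\nu(x)y)$. So $\Lambda$ is self-injective and $D\Lambda=\theta\Lambda$, with $x\theta=\theta\nu(x)$. The Nakayama functor $\N=D\Lambda\otimes_\Lambda-$ relabels modules by $\nu^{-1}$.

We use two theorems of Rickard. Derived equivalent self-injective algebras have triangle equivalent stable categories \cite[Corollary 2.2]{R2}. Derived equivalent finite-dimensional algebras have monoidally equivalent derived categories of bimodules, by an equivalence that matches the bimodules $D\Lambda$ \cite{R3}.

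\begin{prop}\label{prop:inv}
The data \textup{(1)--(4)} of Theorem \ref{thm:C} are derived invariants.
\end{prop}

\begin{proof}
\emph{(a) The Grothendieck group.}
The Serre functor $\N$ permutes the indecomposable projectives freely. Its action on $K_0$ of the perfect category therefore determines $r$ and $|E|$. On the fixed lattice, which has the orbit sums as a basis, the Euler form is $rC$, where
\[
C(e,f)=\sum_{v\in V}m(v)\,i_v(e)\,i_v(f)
\]
and $i_v(e)$ counts the ends of $e$ at $v$. The rank of $C$ is that of the incidence matrix $(i_v(e))$. It equals $|V|-\kappa$, where $\kappa=1$ if $\Gamma$ is bipartite and $\kappa=0$ otherwise.

If this rank is one, then either $V=\{v\}$ and $C$ is constantly $4m(v)$, or $\Gamma$ is bipartite on $\{v,w\}$ and $C$ is constantly $m(v)+m(w)$. In particular, $C=(2)$ characterizes the single edge with multiplicities $1,1$, and then $\tG$ is determined by $r$. We exclude this case from now on. Thus no edge has $d=1$ at both ends.

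\smallskip\noindent\emph{(b) The stable category.}
For a half-edge $h$ of $\tG$, put $M_h=\Lambda1_{e(h)}/\Lambda a_{\iota h}$. These uniserial modules are non-projective and pairwise non-isomorphic, and
\[
\Omega M_h=\Lambda a_{\iota h}\cong M_{\rho\iota h},\qquad
\N M_h\cong M_{\nu^{-1}h},\qquad \tau\cong\N\Omega^2 .
\]
Over a string algebra, an almost split sequence has indecomposable middle term exactly when it ends in the quotient of an indecomposable projective by an arrow, or in a band module at the mouth of its tube. Band modules are fixed by $\tau$; see \cite[Section 3]{BR}.

Apply this to $\Lambda$ modulo the socles of its non-uniserial projectives. Passing back to $\Lambda$ only adds, for these projectives, the sequences
\[
0\to\rad P\to P\oplus\rad P/\soc P\to P/\soc P\to0.
\]
Projective middle terms occur only in sequences of this shape. The module $\rad P/\soc P$ has fewer than two summands exactly when $P$ is uniserial, and then $P/\soc P$ is an $M_h$ with $d(\iota h)=1$.

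Hence the $M_h$ with $(\rho\iota)^2h\ne\nu h$ are precisely the indecomposables of the stable category that are not fixed by $\tau$ and whose Auslander--Reiten triangle has at most one middle summand. A triangle equivalence preserves this set, together with the actions of $\Omega$ and $\N=\tau\Omega^{-2}$ on it. The orbits of these actions determine the pairs $(\ell(F),\wt(F))$ of all faces, except those with
\begin{equation}\label{eq:exc}
\ell(F)=1,\ 2\wt(F)=1\qquad\text{or}\qquad \ell(F)=2,\ \wt(F)=1 .
\end{equation}

\smallskip\noindent\emph{(c) The twisted centre.}
The graded ring $Z=\bigoplus_{n\in\ZZ}\Hom_{\Lambda\text{-}\Lambda}(\Lambda,(D\Lambda)^{\otimes n})$ is a derived invariant. The maps $1\mapsto\theta^nz$ identify
\[
Z_n=\{z\in\Lambda: zx=\nu^n(x)z\text{ for all }x\in\Lambda\},
\]
with the multiplication of $\Lambda$ in reverse order. As $\Lambda$ is connected, each $z\in Z_n$ is a scalar modulo the radical. So the ideal $\fn$ spanned by the homogeneous nilpotent elements has $\fn_n=Z_n\cap\rad\Lambda$. All dimensions below are summed over $0\le n<r$.

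An element $z\in\fn_n$ is a combination of basis elements going from edges $e$ to $\nu^ne$. Call a proper path starting at $j$ \emph{straight} if it ends at $\nu^nj$, and \emph{crossed} if it ends at $\nu^n\iota j$. Comparing coefficients in $za_j=a_{\nu^nj}z$, for all $j$, gives exactly the following conditions.
\begin{itemize}
\item In length $t\le d-2$, crossed paths have coefficient zero, and the straight paths $p_{j,t}$ and $p_{\rho j,t}$ have equal coefficients.
\item The paths $p_{j,d-1}$ and $p_{\nu^{n-1}j,d-1}$ have equal coefficients. Here $\nu^{n-1}j=\rho^{-1}j$ in the straight case, and $\nu^{n-1}j=(\rho\iota)^{-1}j$ in the crossed case.
\end{itemize}
Over one period, $\fn$ therefore has the basis
\[
\sigma_e,\qquad
x_v^i=\sum_{j\text{ at }v}p_{j,\,i\val_\Gamma(v)}\quad(0<i<m(v)),\qquad
q_\Phi=\sum_{j\in\Phi}p_{j,d(j)-1}.
\]
Here $e$ runs over the edges of $\tG$, and $\Phi$ over its faces lying above faces of perimeter one. Let $N_1$ be the number of these $\Phi$. Then
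\begin{equation}\label{eq:dim}
\dim\fn=r|E|+\sum_v(m(v)-1)+N_1 .
\end{equation}

The $\sigma_e$ annihilate $\fn$. So do the $q_\Phi$. Indeed, at the vertex of $\Phi$ the basis elements involve only paths of length at least two, unless $\Gamma$ is the excluded loop. Furthermore, $x_vx_w=0$ for $v\ne w$. Finally, $x_v^{m(v)}$ is the sum of the $\sigma_e$, each counted as often as $e$ has ends at $v$. This is nonzero unless $\operatorname{char}\Bbbk=2$ and $|V|=1$. Outside that case, the image of $\fn^i$ in $\fn/\Ann\fn$ has dimension
\[
\sum_v\max(m(v)-i,0)\qquad(i\ge1).
\]
These numbers determine the multiplicities greater than one.

If $\operatorname{char}\Bbbk=2$ and $V=\{v\}$, the same formula holds with $m(v)-1$ in place of $m(v)$. By (a), a derived equivalent AFBGA has either one vertex, of the same multiplicity, or two vertices with multiplicities summing to $4m(v)$. In the second case the formula would bound both multiplicities by $m(v)$, which is impossible. So the multiplicities greater than one are always invariant. By \eqref{eq:dim}, so is $N_1$.

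\smallskip\noindent\emph{(d) Counting.}
A face $F$ has $\gcd(\wt(F),r)$ faces above it, and this number is one for the first type in \eqref{eq:exc}. So $N_1$ and (b) determine the number of faces of that type. The identity $\sum_F\ell(F)=2|E|$ determines the number of the second type. In each type the weight is forced, so we know (3) and the number of faces.

By Euler's formula we now know the parity of $|V|$. Together with $|V|-\kappa$, it gives $|V|$ and $\kappa$, and hence also the number of vertices of multiplicity one.
\end{proof}

\subsection{Completeness}

Take the canonical datum of $\Lambda$, and let $S$ be $\Sigma$ with small discs around the punctures removed. For an oriented simple closed curve $c$, put
\[
\lambda(c)=(\omega_\eta(c),\chi(c))\in\ZZ\times\ZZ/r,\qquad \varepsilon=(1,0),
\]
where $\omega_\eta$ is the winding number. Orient the boundary circles with $S$ on their right. Then $\lambda=(0,-m(v)^{-1})$ at a puncture $v$, and $\lambda=(-\ell(F),\wt(F))$ at a face $F$. The first coordinates are given in \cite[Example 3.16]{OZ}, and the second follow from the definition of $\chi$.

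We use the basic properties of winding numbers \cite{Ch,HJ}, \cite[Section 1]{LP}, combined with the additivity of $\chi$.
\begin{itemize}
\item A Dehn twist about $c$ changes $\lambda(b)$ by $\pm(c\cdot b)\lambda(c)$, the sign depending on the direction of the twist.
\item If $c$ is a band sum of disjoint curves $c_1,c_2$, with the band on their right, then $\lambda(c)=\lambda(c_1)+\lambda(c_2)+2\varepsilon$.
\item Line fields with equal winding numbers on curves generating $H_1(S)$ are homotopic.
\item The parity of $\omega_\eta$ is a homomorphism on $H_1(S)$, which vanishes exactly when $\eta$ is orientable.
\end{itemize}
An orientation of $\eta$ turns in opposite senses around adjacent vertices. So $\eta$ is orientable exactly when $\Gamma$ is bipartite.

A \emph{handle system} on a surface of genus $g$ consists of oriented simple closed curves $\alpha_i,\beta_i$, $1\le i\le g$, which are disjoint except that $\alpha_i$ crosses $\beta_i$ once, positively. Put $(x_i,y_i)=(\lambda(\alpha_i),\lambda(\beta_i))$.

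\begin{lem}\label{lem:normal}
Let $g\ge2$. If $\Gamma$ is non-bipartite, there is a handle system with $x_1=-\varepsilon$ and all other values zero. If $\Gamma$ is bipartite and $r$ is odd, there is one with all values zero.
\end{lem}

\begin{proof}
Dehn twists change a handle system by the following moves.
\begin{itemize}
\item[(A)] Twists about $\alpha_i$ and $\beta_i$ act on $(x_i,y_i)$ through $\mathrm{SL}_2(\ZZ)$.
\item[(B)] A twist about a band sum of $\alpha_i$ and a boundary circle $c$, followed by the opposite twist about $\alpha_i$, adds $\pm(\lambda(c)+2\varepsilon)$ to $y_i$.
\item[(C)] A twist about a band sum of $\alpha_i$ and $\alpha_j$ adds $\pm(x_i+x_j+2\varepsilon)$ to both $y_i$ and $y_j$.
\end{itemize}
The bands are chosen disjoint from the handle system, so no other value changes.

By (A) and (B), we may work modulo the subgroup $R$ generated by the elements $\lambda(c)+2\varepsilon$ for boundary circles $c$. A puncture contributes $(2,-m(v)^{-1})$ to $R$. Hence $(0,1)\equiv2m(v)\varepsilon$, and the quotient is a cyclic group $\ZZ/N$ with $\varepsilon=1$ and $N\mid 2r$. If $N$ is even, then $\lambda\equiv\omega_\eta$ modulo two, and all boundary winding numbers are even.

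Use (A) and Euclid's algorithm to make every $x_i$ zero. Move (C) now adds $\pm2$ to any two of the $y_i$.

Suppose that $\Gamma$ is non-bipartite. If $N$ is even, some $y_i$ is odd, say $y_1$. For either parity of $N$, repeated use of (C) gives $y_1=1$. By (A), turn the first pair into $(-1,0)$. Now (C) adds $\pm1$ to $y_1$ and any other $y_j$. Use it to make $y_j=0$ for all $j\ge2$, and then clear $y_1$ by (A).

Suppose that $\Gamma$ is bipartite and $r$ is odd. Then $N\equiv2\pmod4$ and all $y_i$ are even. Use (C) to make $y_j=0$ for all $j\ge2$. Moves (C), (A), (C) change $(y_1,y_2)$ by
\[
(y_1,0)\mapsto(y_1+2,2)\mapsto(y_1+2,-2)\mapsto(y_1+4,0).
\]
Every even residue modulo $N$ is a multiple of $4$, so we can clear $y_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Necessity is Proposition \ref{prop:inv}. Conversely, assume that the data (1)--(4) agree. Then $S_1$ and $S_2$ have the same genus. There is a bijection of their boundary circles that preserves $\lambda$, matches punctures with punctures, and preserves multiplicities. Choose handle systems with equal values by Lemma \ref{lem:normal}; in genus zero they are empty.

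Cutting along the handle systems leaves planar surfaces with equally many boundary circles. Hence an orientation-preserving diffeomorphism $\varphi:S_1\to S_2$ matches the handle systems and induces the chosen bijection. Extend it over the punctures. The handle curves and boundary circles generate $H_1(S_1)$, so $\varphi^*\eta_2\simeq\eta_1$ and $\chi_2\circ\varphi_*=\chi_1$. By Theorem \ref{thm:B}, $\Lambda_1$ and $\Lambda_2$ are derived equivalent.
\end{proof}

\end{document}
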